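\documentclass[12pt,a4paper]{article}
\usepackage[width=17cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\cf}{\mathscr{F}}
\newcommand{\cl}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{\bf Directed harmonic currents near\\ arbitrary singularities of foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cf$ be a holomorphic foliation with an arbitrary isolated singularity at $0\in\bc^2$, and let $T$ be a harmonic current directed by $\cf$. We show that the reduction of singularities of $\cf$ governs the Lelong number of $T$ at $0$.

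1) If the reduction has a dicritical component, a node or a tangent saddle-node, the Lelong number dominates the mass of $T$ on a fixed ball. It is therefore positive whenever $0$ lies in the support of $T$.

2) In all other cases, if $T$ has no mass on the separatrices, then $T$ is $dd^c$-closed across $0$ and its Lelong number is zero.

The second case contains all negative eigenvalue ratios, with no periodicity or linearizability assumption, and answers a question of Z.~Chen. For $dd^c$-closed currents we also treat every non-degenerate singularity in every dimension.
\end{abstract}

\section{Introduction}

Directed harmonic currents replace invariant measures in the ergodic theory of holomorphic foliations. Their behaviour at singular points is a main difficulty in the unique ergodicity theorems of Forn\ae ss--Sibony \cite{FS} and Dinh--Nguy\^en--Sibony \cite{DNS22}. The basic measure of the concentration of such a current $T$ at a point $0$ is its Lelong number $\cl(T,0)$. Two theorems describe it for linear vector fields.

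\begin{Thm}[Nguy\^en \cite{N1,N2}]\label{thm:nguyen}
Let $\cf$ be defined near $0\in\bc^n$ by $\sum\lambda_jz_j\,\partial/\partial z_j$, where all $\lambda_j\neq0$ and some ratio $\lambda_j/\lambda_k$ is not real. If a directed harmonic current $T$ has no mass on the coordinate hyperplanes, then $\cl(T,0)=0$.
\end{Thm}

\begin{Thm}[Chen \cite{Chen}]
Let $\cf$ be defined on the bidisc by $z\,\partial/\partial z+\lambda w\,\partial/\partial w$ with $\lambda\in\br^*$. Let $T\neq0$ be a directed harmonic current, $dd^c$-closed across $0$, with no mass on the axes. Then $\cl(T,0)>0$ if $\lambda>0$. If $\lambda<0$ and $T$ is invariant under a subgroup of finite index of the monodromy group, then $\cl(T,0)=0$.
\end{Thm}

The invariance is automatic for rational $\lambda$. Chen left open the case of a general current when $\lambda<0$ is irrational. He also posed the wider problem of mass distribution at all non-hyperbolic and all degenerate singularities. We solve this problem for Lelong numbers on surfaces. The answer is read on a reduction of singularities; the vocabulary is recalled in Section~\ref{sect:background}.

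\begin{Def}
An isolated singularity of a foliation on a smooth surface is of {\sl nodal type} if its reduction has a dicritical component, a node, or a tangent saddle-node. Otherwise it is of {\sl saddle type}.
\end{Def}

Thus saddle type means non-dicritical, without nodes, and of the second type in the sense of Mattei--Salem \cite{MS}. Such a singularity has finitely many separatrices.

Let $\bb$ be the unit ball. The trivial extension $\tilde T$ of a directed harmonic current across $0$ always satisfies $dd^c\tilde T=-c(T)\,\delta_0$ for some constant $c(T)\geqslant0$.

\begin{Thm}\label{thm:main}
Let $\cf$ be a holomorphic foliation on $\bb\subset\bc^2$ whose only singularity is $0$, and let $T$ be a harmonic current directed by $\cf$.
\begin{enumerate}[\rm(1)]
\item Suppose that $0$ is of nodal type. Then for every small $\rho>0$ there is $r_0>0$ such that
\begin{equation}\label{eq:main}
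r^{-2}\,\|T\|_{r\bb}\approx\|T\|_{\rho\bb}+c(T)\,|\log r|\qquad(0<r<r_0),
\end{equation}
where $r_0$ and the implied constants depend only on $\cf$ and $\rho$. In particular $\cl(T,0)>0$ whenever $0\in\supp\tilde T$.
\item Suppose that $0$ is of saddle type and that $T$ has no mass on the separatrices. Then $c(T)=0$ and $\cl(T,0)=0$.
\end{enumerate}
\end{Thm}

By Dinh--Wu \cite{DW}, no rate of decay can be added to (2), even at a hyperbolic singularity. The first corollary contains the answer to Chen's question.

\begin{Cor}\label{cor:lambda}
Let $0\in\bc^2$ be a non-degenerate singularity with eigenvalue ratio $\lambda$, linearizable or not. Conclusion {\rm(1)} holds if $\lambda>0$, and conclusion {\rm(2)} holds for every other $\lambda\in\bc^*$. Conclusion {\rm(2)} also holds at every saddle-node.
\end{Cor}

\begin{Cor}\label{cor:finite}
At any isolated singularity in dimension two, $\cl(T,0)$ is finite if and only if $\tilde T$ is $dd^c$-closed.
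\end{Cor}

In higher dimension the two behaviours coexist. Let $Z$ be a holomorphic vector field vanishing at $0\in\bc^n$, with invertible linear part. Let $R_1,\dots,R_m$ be the half-lines from $0\in\bc$ that contain an eigenvalue. The sum of the generalized eigenspaces belonging to $R_j$ is tangent to a germ of invariant complex submanifold $W_j$ (see Section~\ref{sect:higher}). Put $W=W_1\cup\dots\cup W_m$.

\begin{Thm}\label{thm:higher}
Let $T$ be a harmonic current directed by $Z$ such that $\tilde T$ is $dd^c$-closed. For every small $\rho>0$ we have $\cl(T,0)\approx\|T\|_{W\cap\rho\bb}$, with constants independent of $T$.
\end{Thm}

The hypothesis on $\tilde T$ holds for currents on compact manifolds with isolated singularities \cite[Lemma~2.5]{DNS12}. We do not know whether it is needed for the vanishing part when $n\geqslant3$, and we do not treat degenerate singularities in these dimensions.

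The proofs in \cite{Chen,N1,N2} parametrize the leaves and estimate Poisson integrals or Fourier series. Here we test $T$ against functions that are sub- or superharmonic along the leaves. Section~\ref{sect:criteria} reduces the theorems to pointwise inequalities for such functions, and already settles the linear case $\lambda<0$. The remaining sections construct the functions.

\section{Background}\label{sect:background}

\subsection{Harmonic currents and their mass}

Let $\cf$ be a foliation by curves on $\bb\subset\bc^n$, singular only at $0$. Put
\[
u:=-\log|z|,\qquad\beta:=\tfrac i2\partial\bar\partial|z|^2,\qquad dd^c:=\tfrac i\pi\partial\bar\partial.
\]
The symbols $\lesssim$, $\gtrsim$, $\approx$ compare quantities up to positive constant factors.

Inequalities between forms are always meant {\sl along the leaves}. For a real function $g$, let $\Delta g$ be the restriction of $dd^cg$ to the leaves. For $(1,0)$-forms on the leaves put $\langle\eta,\eta'\rangle:={\rm Re}\,(\frac i\pi\eta\wedge\overline{\eta'})$ and $|\eta|^2:=\langle\eta,\eta\rangle$. Then
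\[
\Delta\kappa(g)=\kappa'(g)\Delta g+\kappa''(g)|\partial g|^2,\qquad\Delta(gh)=g\Delta h+h\Delta g+2\langle\partial g,\partial h\rangle.
\]
If a holomorphic vector field $Z$ generates $\cf$, then $\Delta g$ and $|\partial g|^2$ equal $Z\bar Zg$ and $|Zg|^2$ times the same area form. In local computations we omit this area form. From $|z|^2=e^{-2u}$ we get
\begin{equation}\label{eq:u}
-\Delta u+|\partial u|^2\approx|z|^{-2}\beta,\qquad\text{where }-\Delta u\geqslant0.
\end{equation}

A {\sl directed harmonic current} is a positive linear form $T$ on the leafwise $(1,1)$-forms with compact support in $\bb\setminus\{0\}$, such that $T(\Delta g)=0$ for all test functions $g$ supported there. In a flow box,
\[
T=\int h_\alpha[P_\alpha]\,d\mu(\alpha),
\]
where $\mu$ is a positive measure and the $h_\alpha$ are positive harmonic functions on the plaques $P_\alpha$; see \cite{BS,DNS12}. Hence $C^2$ test functions are allowed. Also, if $C$ is an invariant analytic set, both $\one_CT$ and $T-\one_CT$ are directed harmonic currents.

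The {\sl mass} on a set $A$ is $\|T\|_A:=T(\one_A\beta)$, and the {\sl Lelong number} is
\[
\cl(T,0):=\limsup_{r\to0}\frac1{\pi r^2}\|T\|_{r\bb}.
\]
If $dd^c\tilde T=0$, this is a finite limit by Skoda \cite{Skoda}. Using polydiscs, as in \cite{Chen}, changes it only by a bounded factor.

Fix a smooth function $0\leqslant\chi\leqslant1$ with compact support in $\bb$, equal to $1$ near $0$. Its support will be taken as small as needed. Put $K:=\supp d\chi$ and
\[
c(T):=-T(\Delta\chi),\qquad J(g):=T\big(g\,\Delta\chi+2\langle\partial\chi,\partial g\rangle\big).
\]
Both are integrals over the compact set $K\not\ni0$, and $c(T)$ does not depend on $\chi$. If $g$ is of class $C^2$ near $\supp\chi$ and constant near $0$, the test function $\chi\cdot(g-g(0))$ gives
\begin{equation}\label{eq:jensen}
T(-\chi\,\Delta g)=J(g)+c(T)\,g(0).
\end{equation}

Fix also a smooth concave function $G$ on $\br$ with $G(t)=t$ for $t\leqslant-1$, $G(t)=0$ for $t\geqslant1$, and $G''<0$ on $(-1,1)$. The next lemma is a variant of the Lelong--Jensen formula \cite{Demailly,Skoda}. Its first assertion is known (see \cite{AB}).

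\begin{Lem}\label{lem:jensen}
The current $T$ has finite mass near $0$, $c(T)\geqslant0$, and $dd^c\tilde T=-c(T)\delta_0$. Moreover, let $g$ be smooth on a punctured neighborhood of $\supp\chi$, with $\Delta g\leqslant0$ and $g=u$ near $0$. Then
\[
\|T\|_{r\bb}\lesssim r^2\big(|J(g)|+c(T)|\log r|\big)
\]
for $r<r_0(g,\chi)$, with a constant independent of $g$ and $T$.
\end{Lem}

\begin{proof}
For large $R$ put $g_R:=g-u+R+G(u-R)$. This function equals $g$ on $\{u\leqslant R-1\}$ and $R+G(u-R)$ elsewhere. So $\Delta g_R\leqslant0$, and $g_R=R$ near $0$. By \eqref{eq:u}, $-\Delta g_R\gtrsim e^{2R}\beta$ on $\{|u-R|\leqslant\frac12\}$. Now \eqref{eq:jensen} gives
\[
e^{2R}\|T\|_{\{|u-R|\leqslant1/2\}}\lesssim J(g)+c(T)R.
\]
Taking $g=u$ and $R\to\infty$ shows that $c(T)\geqslant0$. Summing over $R,R+1,\dots$ gives the mass estimate. Finally, if $h$ is a test function on $\bb$ with $h(0)=0$, then
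\[
T(\Delta h)=T\big(\Delta(h\,\chi(z/r))\big)=O(r^{-1}\|T\|_{r\bb})\longrightarrow0.
\]
Hence $dd^c\tilde T=-c(T)\delta_0$.
\end{proof}

\subsection{Reduction of singularities}

For the facts in this subsection see \cite{Brunella,IY}. In local coordinates $(x,y)$ on a surface we always write
\[
X:=-\log|x|,\qquad Y:=-\log|y|.
\]
There are two kinds of {\sl reduced} singular points.

A {\sl non-degenerate} reduced point has eigenvalue ratio $\lambda\in\bc^*\setminus\bq_{>0}$. It has exactly two separatrices, and in suitable coordinates the foliation is generated by
\begin{equation}\label{eq:nondeg}
Z=x\,\partial_x+\lambda y\,(1+o(1))\,\partial_y.
\end{equation}
It is a {\sl node} if $\lambda>0$. Nodes are linearizable by Poincar\'e's theorem.

A {\sl saddle-node} has exactly one non-zero eigenvalue. In Dulac's coordinates it is generated by $Z=x^{k+1}\partial_x+(y+xP(x,y))\partial_y$, with $k\geqslant1$ and $P$ holomorphic. It has the {\sl strong} separatrix $\{x=0\}$ and a formal {\sl weak} separatrix $y=\hat y(x)$, and no other. If $\hat y$ converges, we take $y-\hat y(x)$ as second coordinate, so that
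\begin{equation}\label{eq:sn}
Z=x^{k+1}\partial_x+y\,(1+O(x))\,\partial_y.
\end{equation}

By Seidenberg's theorem \cite{Seidenberg}, there is a composition $\pi$ of at least one point blow-up over $0$ after which all singular points are reduced. The divisor $E=\pi^{-1}(0)=\bigcup E_i$ has normal crossings, its dual graph is a tree, and its intersection matrix is negative definite. Its double points are called {\sl corners}. A non-invariant component is called {\sl dicritical}; one can arrange that such components contain no singular point and are everywhere transverse to the foliation. A saddle-node is {\sl tangent} if its weak separatrix lies in $E$. In particular, a saddle-node at a corner is tangent. We identify $\bb\setminus\{0\}$ with the complement of $E$.

We record the effect of one blow-up.
\begin{enumerate}[(B1)]
\item A regular point gives one singular point, of ratio $-1$.
\item A non-degenerate point of ratio $\lambda\neq1$ gives two, of ratios $\lambda-1$ and $\lambda^{-1}-1$.
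\item A saddle-node gives a point of ratio $-1$ and a saddle-node. The strong separatrix of the latter is the new component, and its weak separatrix is the strict transform of the old one.
\item A non-degenerate point of ratio $1$ gives a dicritical component if its linear part is scalar. Otherwise it gives a saddle-node whose weak separatrix is the new component.
\end{enumerate}
In (B1)--(B3) the new component is invariant. These three rules show that the type, nodal or saddle, does not depend on the reduction.

A function is {\sl logarithmic with coefficients $a_i$} if near each point of $E$ it is a smooth function plus $-\sum a_i\log|x_i|$, where the $x_i$ are local equations of the $E_i$. The function $u$ is logarithmic with positive coefficients. Hence every logarithmic function with positive coefficients is $\approx u$ near $E$.

\section{Criteria for positivity and for vanishing}\label{sect:criteria}

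In this section the dimension is arbitrary, and $V\subset\{u>2\}$ is a ball centered at $0$.

\subsection{A subharmonic weight gives positivity}

\begin{Prop}\label{prop:positive}
Suppose that there is a $C^2$ function $S$ on $V\setminus\{0\}$ with $S\approx u$ and $\Delta S\gtrsim\beta$. Then \eqref{eq:main} holds for every small $\rho$.
\end{Prop}

\begin{proof}
The upper bound is Lemma~\ref{lem:jensen} with $g=u$ and $\supp\chi\subset\rho\bb$.

For the lower bound, shrink $V$ so that $au\leqslant S\leqslant Au$ on $\overline V\setminus\{0\}$, with $a>0$. Put $s_0:=2+\max_{\partial V}S$, and let $\rho$ be so small that $\rho\bb\subset V$ and $S\geqslant s_0+1$ on $\rho\bb$. The function $M(t):=t-G(t)$ is convex and non-decreasing. It equals $0$ for $t\leqslant-1$ and $t$ for $t\geqslant1$. For large $R$ put $r:=e^{1-R}$ and
\[
g:=S-s_0-(A+1)M(u-R),\qquad
\Gamma:=\begin{cases}M(g)&\text{if }u\leqslant R,\\ \frac{aR}2+M\big(g-\frac{aR}2\big)&\text{if }u\geqslant R.\end{cases}
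\]
Both formulas give $g$ near $\{u=R\}$, so $\Gamma$ is $C^2$. It vanishes near $\partial V$. It equals $aR/2$ near $0$, because $g\to-\infty$ there. Hence $T(\Delta\Gamma)=-c(T)\,aR/2$.

On $\rho\bb\setminus r\bb$ we have $\Gamma=S-s_0$. Since $0\leqslant M'\leqslant1$, $M''\geqslant0$ and $\Delta u\leqslant0$,
\[
\Delta\Gamma\geqslant\one_{\rho\bb\setminus r\bb}\,\Delta S-(A+1)M''(u-R)|\partial u|^2.
\]
By \eqref{eq:u}, the subtracted term is $\lesssim r^{-2}\one_{r\bb}\,\beta$. Applying $T$ gives
\[
\|T\|_{\rho\bb\setminus r\bb}+c(T)R\lesssim r^{-2}\|T\|_{r\bb},
\]
which implies the lower bound.
\end{proof}

\subsection{A superharmonic weight gives vanishing}

Let $C\ni0$ be a proper invariant analytic subset of $V$, and take $\supp\chi\subset V$. We call a smooth positive function $\psi$ on $V\setminus C$ {\sl tame} if, for each compact set $L\subset V\setminus\{0\}$, we have $|\partial\log\psi|^2\lesssim\beta$ on $L\setminus C$.

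\begin{Prop}\label{prop:zero}
Suppose that there is a tame function $\Psi$ with $\Delta\Psi\leqslant0$, such that $\Psi/u\to+\infty$ at every point of $C$. If $T$ has no mass on $C$ and $c(T)=0$, then $\cl(T,0)=0$.
\end{Prop}

\begin{proof}
We argue as in Demailly's comparison theorem \cite[Chapter~III]{Demailly}. For $\eps>0$ put $g_\eps:=u+G(\eps\Psi-u)$. It equals $u$ near $C$, so it is smooth on $V\setminus\{0\}$. Moreover
\[
\Delta g_\eps\leqslant(1-G')\Delta u+G'\eps\Delta\Psi\leqslant0.
\]
Lemma~\ref{lem:jensen} gives $\cl(T,0)\lesssim|J(g_\eps)|$, uniformly in $\eps$.

Where $G'\neq0$ we have $\eps\Psi\leqslant u+1$. By tameness, $g_\eps$ and its leafwise gradient are therefore bounded on $K$, uniformly in $\eps$. Near each point of $K\setminus C$ we have $g_\eps=\eps\Psi$ for small $\eps$. So $J(g_\eps)\to0$ by dominated convergence.
\end{proof}

\subsection{A pair of weights}

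The next criterion produces $\Psi$ and also removes the hypothesis $c(T)=0$.

\begin{Prop}\label{prop:pair}
Let $\psi,\varphi$ be tame functions and put $\varpi:=-\Delta\psi$. Suppose that on $V\setminus C$:
\begin{enumerate}[\rm(a)]
\item $1\leqslant\psi\leqslant\varphi$, $\psi\gtrsim u$, and $\varphi\to+\infty$ at every point of $C$;
\item $|\Delta\varphi|\leqslant\frac12\varpi$;
\item $|\partial\psi|^2+|\partial\varphi|^2\lesssim\varpi+\big|\partial\psi-\frac\psi\varphi\,\partial\varphi\big|^2$.
\end{enumerate}
If $T$ has no mass on $C$, then $c(T)=0$ and $\cl(T,0)=0$.
\end{Prop}

\begin{proof}
In this proof constants may depend on $T$. Put $\gamma:=(|\partial\psi|^2+|\partial\varphi|^2)/\varphi^2$.

\smallskip
{\sl Step 1. An energy bound.} We claim that
\begin{equation}\label{eq:energy}
T\big(\chi\,\one_{\{t\leqslant\log\varphi\leqslant t+1\}}\,\gamma\big)=O(1)\qquad(t\to+\infty).
\end{equation}
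Let $A$ be $\psi+\varphi$ or $2\psi+\varphi$. Then $A\approx\varphi$, $A$ is tame, and $\Delta A\leqslant0$ by (b). For $s\geqslant1$ the function $g:=G(A/s-2)$ vanishes near $C$. Both $g$ and its leafwise gradient are bounded on $K$ uniformly in $s$, since $g=0$ where $A\geqslant3s$. By \eqref{eq:jensen}, $T(-\chi\Delta g)=J(g)=O(1)$. On the other hand,
\[
-\Delta g\gtrsim\one_{\{3s/2\leqslant A\leqslant5s/2\}}\,|\partial A|^2/A^2.
\]
The two choices of $A$, and a bounded number of values of $s$, give \eqref{eq:energy}.

\smallskip
{\sl Step 2. A superharmonic function tending to $0$ on $C$.} Put
\[
\sigma:=\psi+\varphi,\qquad\theta:=\varphi/\sigma\in[\tfrac12,1],\qquad Q:=\varpi/\sigma+|\partial\theta|^2.
\]
We have $\partial\theta=(\psi\,\partial\varphi-\varphi\,\partial\psi)/\sigma^2$. Dividing (c) by $\varphi^2$ therefore gives
\begin{equation}\label{eq:Q}
|\partial\theta|^2+|\partial\log\sigma|^2\lesssim\gamma\lesssim Q.
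\end{equation}
Expanding $\Delta\varphi=\Delta(\theta\sigma)$ and using (b), we find
\[
\Delta\theta=\frac{(1-\theta)\Delta\varphi+\theta\varpi}{\sigma}-2\langle\partial\theta,\partial\log\sigma\rangle
\geqslant\frac{\varpi}{4\sigma}-2\langle\partial\theta,\partial\log\sigma\rangle.
\]
Thus, for every large constant $N$,
\[
\frac{\Delta e^{N\theta}}{Ne^{N\theta}}=\Delta\theta+N|\partial\theta|^2
\geqslant\frac\varpi{4\sigma}+\frac N2|\partial\theta|^2-\frac2N|\partial\log\sigma|^2\geqslant\frac Q8.
\]
Also $|\Delta\log\sigma|\lesssim Q$ by (b) and \eqref{eq:Q}. Fix $N$ so large that $\Lambda:=\log\sigma+e^{N\theta}$ satisfies $\Delta\Lambda\geqslant Q$. By \eqref{eq:Q}, $|\partial\Lambda|^2\lesssim\gamma\lesssim Q$. So $\Delta\Lambda\geqslant\eps|\partial\Lambda|^2$ for some $\eps>0$. The function $q:=e^{-\eps\Lambda}$ then satisfies
\[
\Delta q\leqslant0,\qquad q\approx\varphi^{-\eps},\qquad|\partial\log q|^2\lesssim\gamma.
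\]

{\sl Step 3. Proof that $c(T)=0$.} Let $H(t):=2+G(t-2)$. For small $\delta>0$ put
\[
h(t):=H(t)-\delta H(t/\delta),\qquad g_\delta:=h(q/\delta).
\]
We have $h=0$ on $[0,\delta]$, $h=2-2\delta$ on $[3,\infty)$, $0\leqslant h'\leqslant1$, and $h''\lesssim\delta^{-1}\one_{[\delta,3\delta]}$. Hence $g_\delta$ vanishes near $C$, and
\[
\Delta g_\delta\lesssim\delta\,\one_{\{\delta^2\leqslant q\leqslant3\delta^2\}}\,\gamma.
\]
On the indicated set, $\log\varphi$ is large and ranges over an interval of bounded length. By \eqref{eq:jensen} and \eqref{eq:energy},
\[
-J(g_\delta)=T(\chi\Delta g_\delta)\lesssim\delta.
\]
As $\delta\to0$, we have $g_\delta\to2$ and $\partial g_\delta\to0$ pointwise on $K\setminus C$. Along the leaves the convergence is bounded, because $|\partial g_\delta|^2\leqslant9|\partial\log q|^2$. So $-J(g_\delta)\to2c(T)$. Hence $c(T)\leqslant0$, that is, $c(T)=0$.

\smallskip
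{\sl Step 4. Proof that $\cl(T,0)=0$.} Put $\eta_1:=\partial\log\psi$, $\eta_2:=\partial\log\varphi$, and $\Psi:=(\psi\varphi)^p$ with $\frac12<p<1$. By (b) and the parallelogram identity,
\begin{align*}
\frac{\Delta\Psi}{p\Psi}&=\frac{\Delta\psi}\psi+\frac{\Delta\varphi}\varphi-|\eta_1|^2-|\eta_2|^2+p\,|\eta_1+\eta_2|^2\\
&\leqslant-\frac12\Big(\frac\varpi\psi+|\eta_1-\eta_2|^2\Big)+\Big(p-\frac12\Big)|\eta_1+\eta_2|^2.
\end{align*}
Dividing (c) by $\psi^2$ gives $|\eta_1+\eta_2|^2\lesssim\varpi/\psi+|\eta_1-\eta_2|^2$. So $\Delta\Psi\leqslant0$ when $p$ is close to $\frac12$. Finally $\Psi$ is tame and $\Psi/u\gtrsim\Psi/\psi\geqslant\varphi^{2p-1}$. Proposition~\ref{prop:zero} applies.
\end{proof}

\begin{Ex}
Let $Z=x\partial_x+\lambda y\partial_y+\sum_{j\geqslant3}\lambda_jz_j\partial_{z_j}$ with $\lambda\notin[0,\infty)$. Take $C=\{xy=0\}$, $\psi=X+Y$ and $\varphi=X+2Y$. Both weights are harmonic on the leaves, and $Z\psi$, $Z\varphi$ are constant. Moreover
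\[
2\,|\varphi Z\psi-\psi Z\varphi|=|\lambda X-Y|\gtrsim X+Y,
\]
which gives (c). This recovers Theorem~\ref{thm:nguyen} and settles the case left open in \cite{Chen}.
\end{Ex}

\section{Geometry of leaves near a saddle-node}

Consider a saddle-node in Dulac's coordinates on a small bidisc $U=\{|x|<\rho',\ |y|<\rho\}$, with $\rho'\ll\rho<1$. We use the sectorial normalization theorem in the following form.

\begin{Thm}[Hukuhara--Kimura--Matuda \cite{HKM}, Martinet--Ramis \cite{MR}]\label{thm:MR}
There is $\mu\in\bc$ with the following property. Let $\alpha$ be one of the $k$ directions with $e^{ik\alpha}=1$. Over each of the two sectors
\[
-\frac\pi{4k}<\pm(\arg x-\alpha)<\frac{5\pi}{4k},
\]
the foliation on $U$ has a first integral
\[
I_\pm=y_\pm(x,y)\,x^{-\mu}\exp\big(1/(kx^k)\big)
\]
with $y_\pm$ bounded and holomorphic. These can be chosen so that $I_+-I_-$ is a constant $\tau_\alpha$ on $|\arg x-\alpha|<\frac\pi{4k}$, and so that the weak separatrix converges if and only if all the $\tau_\alpha$ vanish.
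\end{Thm}

Let $U^*$ be the complement in $U$ of the convergent separatrices. On $U^*$ we use the generator $D:=x^{-k}Z$, which satisfies $Dx=x$.

\begin{Lem}\label{lem:sn}
There are smooth functions $b$ and $\ell\geqslant0$ on $U^*$ such that:
\begin{enumerate}[\rm(i)]
\item $|Db|^2+|D\ell-\frac k2|^2+|D\bar D\ell|\lesssim-D\bar Db$;
\item $b$, $Zb$, $Z\ell$, $Z\bar Zb$, $Z\bar Z\ell$ are bounded, and $\ell$ is bounded wherever $|y|$ is bounded below;
\item if the weak separatrix converges, then $\ell\to+\infty$ at each of its points other than the origin.
\end{enumerate}
\end{Lem}

\begin{proof}
{\sl Divergent case.} We show that $\arg x$ has a bounded determination along the leaves. Choose $\alpha$ with $\tau_\alpha\neq0$. The functions $I_+$ and $I_-+\tau_\alpha$ glue to a first integral $I$ over the sector $|\arg x-\alpha|<\pi/k$. On $\frac{3\pi}{4k}\leqslant|\arg x-\alpha|<\frac\pi k$, the factor $x^{-\mu}\exp(1/(kx^k))$ tends uniformly to $0$ with $x$. So $I$ is close to $0$ near the upper edge of the sector, and close to $\tau_\alpha$ near the lower edge.

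Take a smooth function $\kappa:\bc\to[0,1]$ equal to $0$ near $0$ and to $1$ near $\tau_\alpha$. Over the sector put
\[
\vartheta:=\arg x+2\pi\kappa(I).
\]
Elsewhere let $\vartheta$ be the value of $\arg x$ in $[\alpha+\frac\pi k,\alpha+2\pi-\frac\pi k]$. If $\rho'$ is small, $\vartheta$ is smooth and bounded on $U^*$. Since $\kappa(I)$ is locally constant on leaves, $D\vartheta=\frac1{2i}$. Take $b:=-\vartheta^2$ and $\ell:=0$. Then $-D\bar Db=\frac12$, and (i) and (ii) follow.

\smallskip
{\sl Convergent case.} Use \eqref{eq:sn}, and put $v:=|x|^kY$ and $\xi:=DY/Y$. Since $DY=-\frac12x^{-k}(1+O(x))$ and $Y$ is harmonic on leaves,
\begin{equation}\label{eq:v}
\frac1{4v}\leqslant|\xi|\leqslant\frac1v,\qquad D\log v=\frac k2+\xi,\qquad D\bar D\log v=-|\xi|^2.
\end{equation}
Set
\[
\nu:=\frac1{2(2k+1)^2},\qquad b:=\frac{v^\nu}{1+v^\nu},\qquad\ell:=\log(1+v).
\]
Property (iii) is clear. By \eqref{eq:v}, $Z\log v$ and $Z\bar Z\log v$ are bounded. As functions of $\log v$, both $b$ and $\ell$ have bounded first and second derivatives. This gives (ii).

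For (i), we compute
\[
-D\bar Db=\nu\,b(1-b)\Big(|\xi|^2+\nu(2b-1)\big|\tfrac k2+\xi\big|^2\Big).
\]
For $v\leqslant1$ we have $|\frac k2+\xi|\leqslant(2k+1)|\xi|$, so the last factor is at least $\frac12|\xi|^2$. For $v\geqslant1$ both of its terms are non-negative; the first is $\gtrsim1$ when $v\leqslant4$, and the second is $\gtrsim1$ when $v\geqslant4$. Therefore
\[
-D\bar Db\gtrsim v^{\nu-2}\quad(v\leqslant1),\qquad-D\bar Db\gtrsim v^{-\nu}\quad(v\geqslant1).
\]
In these two ranges $|Db|^2$ is $O(v^{2\nu-2})$ and $O(v^{-2\nu})$ respectively. Finally,
\[
D\ell-\frac k2=\frac{v\xi-k/2}{1+v}=O\Big(\frac1{1+v}\Big),\qquad
D\bar D\ell=\frac{v\,|\frac k2+\xi|^2}{(1+v)^2}-\frac{v\,|\xi|^2}{1+v}=O\Big(\frac1v\Big).
\]
These estimates give (i).
\end{proof}

\section{Nodal type, including all $\lambda>0$}

We construct the function $S$ of Proposition~\ref{prop:positive} by gluing two pluriharmonic functions whose poles lie on different curves. Nodes and dicritical components are known to separate the nearby leaves into invariant regions (see \cite{CR,MMS}), so there the gluing creates no error. At a tangent saddle-node it creates a small error, which we absorb.

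\subsection{The gluing}

Fix a smooth function $\kappa_0:\br\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We define a smooth function $\kappa$ on $V\setminus\{0\}$, for a small ball $V$, and two discs $\Gamma',\Gamma''$ transverse to $E$ at smooth points.

\smallskip
{\sl A dicritical component.} Around a generic point of it, take a chart $U=\{|x|<3,|y|<1\}$ in which $E=\{y=0\}$ and the leaves are $\{x={\rm const}\}$. Put $\kappa:=\kappa_0(|x|)$ in $U$ and $\kappa:=1$ elsewhere. Let $\Gamma':=\{x=0\}$, and let $\Gamma''$ meet $E$ outside $\overline U$.

\smallskip
{\sl A node or a tangent saddle-node.} After more blow-ups we may assume that this point $p$ is a corner. For a saddle-node this follows from (B3). For a node $x\partial_x+\lambda y\partial_y$ with $E=\{y=0\}$, one blow-up puts a node at a corner if $\lambda>1$. If $\lambda<1$, it reproduces the situation with $\lambda^{-1}$ lowered by $1$, which can happen only finitely often.

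Take a small bidisc $U$ around $p$ in which $E=\{xy=0\}$ and $Z$ is linear, respectively of the form \eqref{eq:sn}. Since the dual graph is a tree, $E=E'\cup E''$, where $E'\supset\{y=0\}$ and $E''\supset\{x=0\}$ are unions of components meeting only at $p$. Put
\[
v:=Y-\lambda X\quad\text{at a node},\qquad v:=|x|^kY\quad\text{at a saddle-node}.
\]
Let $\kappa:=\kappa_0(v)$ in $U$. It equals $1$ near $\{y=0\}\setminus\{p\}$ and $0$ near $\{x=0\}\setminus\{p\}$. So it extends smoothly by $1$ near $E'\setminus U$ and by $0$ near $E''\setminus U$. Let $\Gamma'$ meet $E''\setminus\overline U$, and let $\Gamma''$ meet $E'\setminus\overline U$.

\smallskip
In all cases $\kappa=0$ near $\Gamma'$ and $\kappa=1$ near $\Gamma''$. Let $f',f''$ be equations of the curve germs $\pi(\Gamma'),\pi(\Gamma'')$. Let $S',S''$ be positive multiples of $-\log|f'|$, $-\log|f''|$. Away from $\Gamma'$, respectively $\Gamma''$, they are logarithmic with positive coefficients. Therefore
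\[
S_0:=\kappa S'+(1-\kappa)S''
\]
is smooth on $V\setminus\{0\}$, and $S_0\approx u$.

\begin{Lem}
Near $0$ we have $\Delta(S_0-\sqrt u)\geqslant0$.
\end{Lem}

\begin{proof}
Since $\Delta u\leqslant0$,
\begin{equation}\label{eq:sqrt}
\Delta(-\sqrt u)\geqslant\tfrac14u^{-3/2}|\partial u|^2\geqslant0.
\end{equation}
For a dicritical component or a node, $\kappa$ is locally constant on leaves, so $\Delta S_0=0$.

For a saddle-node, $\Delta S_0$ is supported in $\Xi:=U\cap\{1\leqslant v\leqslant2\}$. This set accumulates on $E$ only at $p$. On $\Xi$, near $p$,
\[
|x|^k\approx Y^{-1},\qquad X\approx\log Y,\qquad u\approx Y.
\]
By \eqref{eq:v}, $Z\kappa=O(Y^{-1})$ and $Z\bar Z\kappa=O(Y^{-2})$.

Choose the multiples so that $S'$ and $S''$ have the same coefficient along $\{y=0\}$. Then $d:=S'-S''$ is a multiple of $X$ plus a function pluriharmonic at $p$. Hence on $\Xi$
\[
d=O(\log Y),\qquad Zd=O(|x|^k+|y|)=O(Y^{-1}),\qquad Z\bar Zd=0.
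\]
It follows that $Z\bar ZS_0=Z\bar Z(\kappa d)=O(Y^{-2}\log Y)$.

On the other hand, $Zu$ has a non-zero limit at $p$, because $u$ has a positive coefficient along $\{y=0\}$. So \eqref{eq:sqrt} gives $Z\bar Z(-\sqrt u)\gtrsim Y^{-3/2}$ on $\Xi$. This dominates the error near $p$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:main}\,(1)]
Apply Proposition~\ref{prop:positive} to $S:=S_0-\sqrt u+|z|^2$ on a small ball.
\end{proof}

\section{Saddle type, including all $\lambda<0$}

Now every $E_i$ is invariant and every corner is non-degenerate. All non-degenerate points have ratio $\lambda\notin[0,\infty)$. At each saddle-node, $E$ coincides locally with the strong separatrix. The separatrices of $\cf$ are the images of the convergent separatrices transverse to $E$ at the singular points that are not corners. Let $C$ be their union.

We need the following form of the Camacho--Sad separatrix theorem \cite{CS}, and recall the known argument (compare \cite[Chapter~3]{Brunella}).

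\begin{Lem}\label{lem:CS}
Some non-degenerate singular point on $E$ is not a corner.
\end{Lem}

\begin{proof}
By the index theorem of \cite{CS}, $E_i^2$ is the sum of the indices of $E_i$ at its singular points. The strong separatrix of a saddle-node has index $0$. At a non-degenerate corner the indices of the two branches are inverse to each other. Since the dual graph is a tree, there are $s_i\in\bc^*$ such that the index of $E_i$ at $E_i\cap E_j$ is $-s_j/s_i$. If the lemma failed, we would get $\sum_js_j\,E_j\cdot E_i=0$ for all $i$. This is impossible, as the intersection matrix is invertible.
\end{proof}

\subsection{The two weights}

Let $f$ be a reduced equation of the union of the separatrices of $\cf$ that come from non-degenerate points. By Lemma~\ref{lem:CS}, $f(0)=0$. So $\varphi_0:=-\log|f|$ has a positive coefficient $a_i'$ along each $E_i$, and $\varphi_0\gtrsim u$.

There is a logarithmic function $\psi_0$, with positive coefficients $a_i$, such that $-dd^c\psi_0$ extends to a K\"ahler form $\omega$ near $E$. Indeed, start from $-|z|^2$, and at each blow-up add a small multiple of a cut-off of $-\log$ of the distance to the center in local coordinates. Positivity of $\omega$ is an open condition, so the $a_i$ can be perturbed independently. We arrange that
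\begin{equation}\label{eq:det}
a_ia_j'\neq a_ja_i'\qquad\text{at every corner }E_i\cap E_j.
\end{equation}

At each saddle-node $p$, take $U_p$, $b_p$, $\ell_p$ from Lemma~\ref{lem:sn}. The $U_p$ are chosen disjoint and away from the other singular points. Let $0\leqslant\chi_p(y)\leqslant1$ be a cut-off function with compact support in the $y$-disc of $U_p$, equal to $1$ near $y=0$. If $V$ is small, $\chi_pb_p$ and $\chi_p\ell_p$ extend by zero to smooth functions on $V\setminus C$. Put
\[
\psi:=\psi_0+\eps_1\sum_p\chi_pb_p,\qquad\varphi:=N\varphi_0+\eps_2\sum_p\chi_p\ell_p.
\]

We choose $\eps_1$, $N$, $\eps_2$ in this order. The local generator $Z$ does not vanish on $\supp d\chi_p$. So by Lemma~\ref{lem:sn}\,(ii), the terms of $\Delta(\chi_pb_p)$ and $\Delta(\chi_p\ell_p)$ containing a derivative of $\chi_p$ are $O(\omega)$. For small $\eps_1>0$ we get
\begin{equation}\label{eq:varpi}
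\varpi:=-\Delta\psi\geqslant\tfrac12\omega+\eps_1\sum_p\chi_p\,(-\Delta b_p).
\end{equation}
We have $\psi\approx u$. For large $N$ and small $V$, this gives $1\leqslant\psi\leqslant\varphi$. By the definition of $f$ and Lemma~\ref{lem:sn}\,(iii), $\varphi\to+\infty$ at every point of $C$. So condition (a) of Proposition~\ref{prop:pair} holds.

By Lemma~\ref{lem:sn}\,(i) and \eqref{eq:varpi}, $|\Delta\varphi|\lesssim\eps_2\varpi$. So (b) holds for small $\eps_2>0$. We also require $\eps_2k<Na_i'$ at each saddle-node on $E_i$, where $k$ is its exponent in Dulac's form.

Both weights are tame. This follows from Lemma~\ref{lem:sn}\,(ii) and the invariance of $\{f=0\}$, which makes $Zf/f$ holomorphic for any local generator $Z$.

\subsection{The main inequality}

\begin{Lem}\label{lem:key}
Condition {\rm(c)} of Proposition~\ref{prop:pair} holds near $E$.
\end{Lem}

\begin{proof}
By compactness, it suffices to prove (c) near each point $p\in E$.

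\smallskip
{\sl Regular point.} Choose coordinates in which $E=\{x=0\}$ and the leaves are $\{x={\rm const}\}$. Then $\partial X=0$ along the leaves. With Lemma~\ref{lem:sn}\,(ii), this gives $|\partial\psi|^2+|\partial\varphi|^2\lesssim\omega\lesssim\varpi$.

\smallskip
{\sl Non-degenerate point.} In the coordinates \eqref{eq:nondeg}, up to smooth functions,
\[
\psi=A_1X+A_2Y,\qquad\varphi=B_1X+B_2Y,\qquad B_1,B_2>0.
\]
We have $A_1B_2\neq A_2B_1$. At a corner this is \eqref{eq:det}. Otherwise we may take $E=\{x=0\}$, and then $A_1>0=A_2$. Since $Z$ vanishes at $p$,
\[
-2Z\psi=A_1+\lambda A_2+o(1),\qquad-2Z\varphi=B_1+\lambda B_2+o(1).
\]
So the left side of (c) is bounded, while
\[
2(\varphi Z\psi-\psi Z\varphi)=(A_1B_2-A_2B_1)(\lambda X-Y)+o(X+Y).
\]
As $\lambda\notin[0,\infty)$, we have $|\lambda X-Y|\gtrsim X+Y\approx\varphi$. So the right side of (c) is bounded below.

\smallskip
{\sl Saddle-node.} Up to smooth functions, $\psi=AX+\eps_1b_p$ and $\varphi=BX+\eps_2\ell_p$, with $A>0$ and $B>\eps_2k$. We evaluate all forms on the generator $D$. If $g$ is smooth at $p$, then $|Dg|^2\lesssim\omega\lesssim\varpi$. By Lemma~\ref{lem:sn}\,(i) and \eqref{eq:varpi},
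\[
-2D\psi=A+O(\sqrt\varpi),\qquad-2D\varphi=B-\eps_2k+O(\sqrt\varpi).
\]
So the left side of (c) is $\lesssim1+\varpi$. Since $b_p$ is bounded and $\ell_p\geqslant0$, we have $0<\psi/\varphi\leqslant A/B+o(1)$. Hence
\[
A-\frac\psi\varphi\,(B-\eps_2k)\geqslant\frac{\eps_2kA}B-o(1).
\]
Thus $1\lesssim\varpi+|D\psi-\frac\psi\varphi D\varphi|^2$ near $p$, and (c) follows.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:main}\,(2)]
By Lemma~\ref{lem:key}, Proposition~\ref{prop:pair} applies to $\psi$ and $\varphi$ on a small ball.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lambda}]
If $\lambda\notin[0,\infty)$, or if $0$ is a saddle-node, one blow-up is a reduction of saddle type, by (B2) and (B3). If $\lambda>0$ is irrational, one blow-up produces a node. If $\lambda>0$ is rational, (B2) and Euclid's algorithm lead to a point of ratio $1$. By (B4), the singularity is then of nodal type.
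\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
For nodal type, use \eqref{eq:main}. For saddle type, write $T=\sum h_j[C_j]+T'$. Here the $C_j$ are the separatrices, $h_j\geqslant0$ is harmonic on $C_j\setminus\{0\}$, and $T'$ has no mass on $C$. By Theorem~\ref{thm:main}\,(2), $c(T')=\cl(T',0)=0$. In a normalizing parameter $t$ of $C_j$, B\^ocher's theorem shows that $h_j+c_j\log|t|$ is harmonic across $0$ for some $c_j\geqslant0$. Therefore
\[
c(T)=\sum c_j,\qquad\cl(T,0)=\sum{\rm mult}_0(C_j)\,h_j(0),
\]
and $h_j(0)$ is finite exactly when $c_j=0$.
\end{proof}

\section{Non-degenerate case in any dimension}\label{sect:higher}

We prove Theorem~\ref{thm:higher}. Take an open half-plane bounded by a line through $0$ that contains no eigenvalue. By the holomorphic Hadamard--Perron theorem \cite[\S7]{IY}, the sum of the generalized eigenspaces belonging to this half-plane is tangent to an invariant complex submanifold. Apply this twice, with two half-planes whose intersection is a thin sector around $R_j$. This gives $W_j$. Near $0$, two distinct $W_j$ meet only at $0$.

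Write $T=T'+\sum\one_{W_j}T$. Since $c(\cdot)$ is additive and non-negative, it vanishes on each summand. So the Lelong numbers of the summands add up, and the theorem follows from the next two lemmas.

\begin{Lem}
We have $\cl(T',0)=0$.
\end{Lem}

\begin{proof}
If $m=1$, then $T'=0$ near $0$. Otherwise, for $j\geqslant1$ let $F_j$ be a holomorphic submersion with zero set $W_j$, and let $F_0(z):=z$. By invariance, $ZF_j=A_jF_j$ for holomorphic matrices $A_j$. The matrix $A_0(0)$ is the linear part of $Z$. For $j\geqslant1$, the eigenvalues of $A_j(0)$ are those of $Z$ that lie outside $R_j$.

Outside $W$ put $\psi_j:=-\log|F_j|\gtrsim u$ and $e_j:=F_j/|F_j|$. Let $\mu_j$ be the Hermitian product of $A_je_j$ with $e_j$. It is bounded, and
\begin{equation}\label{eq:eigen}
-2Z\psi_j=\mu_j,\qquad-2Z\bar Z\psi_j=|A_je_j-\mu_je_j|^2.
\end{equation}
Put $\eta_j:=Z\psi_j/\psi_j=O(1/u)$, let $\eta$ be the mean of $\eta_0,\dots,\eta_m$, and set
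\[
Q:=\sum_{j=0}^m\Big(\frac{-Z\bar Z\psi_j}{\psi_j}+|\eta_j-\eta|^2\Big).
\]

We claim that $Q\gtrsim u^{-2}$ near $0$. Suppose instead that $u^2Q\to0$ along a sequence tending to $0$. Since $\psi_0=u$, we get $Z\bar Z\psi_0\to0$. By \eqref{eq:eigen}, after extraction $\mu_0$ tends to an eigenvalue $\lambda$ of $Z$, say $\lambda\in R_j$. From $u(\eta_j-\eta_0)\to0$ we get $(u/\psi_j)\mu_j\to\lambda\neq0$. Hence $\psi_j\approx u$ along the sequence, and so $Z\bar Z\psi_j\to0$. After another extraction, $\mu_j$ tends to an eigenvalue of $A_j(0)$. This eigenvalue is a positive multiple of $\lambda$, so it lies on $R_j$, a contradiction.

Now let $\Psi:=(\psi_0\cdots\psi_m)^p$ with $p=(1+\delta)/(m+1)$. For small $\delta>0$,
\[
Z\bar Z\Psi/\Psi=-pQ+\delta(1+\delta)|\eta|^2\leqslant0.
\]
The function $\Psi$ is tame, and $\Psi/u\to+\infty$ at every point of $W$. Apply Proposition~\ref{prop:zero} with $C=W$.
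\end{proof}

\begin{Lem}
For small $\rho$ we have $\cl(\one_{W_j}T,0)\approx\|T\|_{W_j\cap\rho\bb}$.
\end{Lem}

\begin{proof}
The upper bound is Lemma~\ref{lem:jensen}. For the lower bound we apply Proposition~\ref{prop:positive} inside $W_j\simeq(\bc^d,0)$. A change of coordinates distorts balls and masses only by bounded factors.

After multiplying $Z$ by a constant, its eigenvalues on $W_j$ are $0<\lambda_1\leqslant\dots\leqslant\lambda_d$. By the Poincar\'e--Dulac theorem \cite{IY}, we may assume that
\[
Z=Z_0+\sum_iP_i(z_1,\dots,z_{i-1})\,\partial_{z_i},\qquad Z_0=\sum_i\lambda_iz_i\partial_{z_i},
\]
where $P_i$ is a polynomial whose monomials $z^\alpha$ satisfy $\lambda\cdot\alpha=\lambda_i$. Choose inductively $w_i\geqslant0$ with $w_i\geqslant w\cdot\alpha+1$ for all these monomials. Fix $A>2\lambda_d$. For $s\geqslant0$ put
\[
\zeta_i:=e^{-w_is}z_i,\qquad N(z,s):=-\frac1A\log\sum_i|\zeta_i|^{A/\lambda_i}.
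\]
This function is $C^2$ for $z\neq0$, is plurisuperharmonic in $z$, and satisfies $Z_0N=-\frac12$.

In the coordinates $\zeta$, the field $Z-Z_0$ is a combination of the fields $\zeta^\alpha\partial_{\zeta_i}$ with coefficients $O(e^{-s})$. The derivative $\partial_s$ acts as $-\sum w_i(\zeta_i\partial_{\zeta_i}+\bar\zeta_i\partial_{\bar\zeta_i})$. All these fields and their conjugates commute with the flow of $Z_0$. So the first and second derivatives of $N$ along them are invariant under that flow, hence bounded. It follows that, for some constant $A'$,
\begin{gather*}
ZN=-\tfrac12+O(e^{-s}),\qquad Z\bar ZN=O(e^{-2s}),\\
Z\partial_sN=O(e^{-s}),\qquad|\partial_sN|+|\partial_s^2N|\leqslant A'.
\end{gather*}

Fix $s_0$ large and put $\phi:=N(\cdot,s_0)$. Near $0$ we have $\phi\approx u$, $|Z\phi|\approx1$, and both $\phi$ and $\log\phi$ are superharmonic on leaves. Let $S_0:=N(z,\log\phi)-A'\log\phi$. By the chain rule,
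\[
Z\bar ZS_0=O(\phi^{-2})+(\partial_sN-A')\,Z\bar Z\log\phi,
\]
and the last term is non-negative. Also $Z\bar Z(-\sqrt\phi)\gtrsim\phi^{-3/2}$. Hence $S:=S_0-\sqrt\phi+|z|^2$ satisfies $\Delta S\gtrsim\beta$ near $0$. Finally $S=\phi+O(\sqrt\phi)\approx u$, so Proposition~\ref{prop:positive} applies.
\end{proof}

\end{document}
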